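# Sharp delayed regularity for the Curve Shortening Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sobnack proved that the height of a Graphical Curve Shortening Flow is bounded in the interior after time $\|u_0\|_{L^1}/\pi$. We give a sharp form of this estimate. It needs only an upper bound on signed areas, its extremal data are point masses, and it has the exact blow-up rate at the threshold. We then prove the delayed regularity principle of Sobnack & Topping without any graphicality assumption: if two disjoint embedded flows bound area $\mathcal A$ and one of them is initially regular, then the other is quantitatively regular after time $\mathcal A/\pi$. Finally, we show that entire graphical flows correspond bijectively to distributional derivatives of continuous functions.

## 1 Introduction

A *Curve Shortening Flow (CSF)* is a smooth family of embeddings $X:\Sigma\times[0,T)\to\mathbb R^2$ with $\partial_tX=\kappa\mathbf n$. Here $\Sigma$ is $\mathbb S^1$ (a flow of *loops*) or $\mathbb R$ (a flow of *lines*), and $X$ is required to be proper on each $\Sigma\times[0,t]$. We write $\gamma(t)=X(\Sigma,t)$. By Gage & Hamilton [GH] and Grayson [G], a loop flows smoothly until its enclosed area, which decreases at rate $2\pi$, reaches zero.

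Up to parametrisation, the graph of $u$ moves by the flow when $u$ is a *Graphical Curve Shortening Flow (GCSF)*:
$$u_t=(\arctan u_x)_x .$$
Interior estimates for this equation are due to Ecker & Huisken [EH] for Lipschitz data, Evans & Spruck [ES] for bounded data, and Chou & Kwong [CK] for $L^p$ data with $p>1$. All of them hold at every positive time.

### 1.1 The delayed framework

Area behaves differently, since a thin spike of area $\mathcal A$ survives until the *magic time* $t_\star=\mathcal A/\pi$. Sobnack & Topping [ST1] proposed that this is the only obstruction: if two disjoint CSFs bound area $\mathcal A$, then after time $t_\star$ the regularity of one should control that of the other.

They proved this for a non-negative entire graph and the $x$-axis. In [ST2] they treated curves with radial ends, with a waiting time determined by the area swept out about the origin. Sobnack [S] localised the graphical result, showing that a GCSF on $J_1=(-1,1)$ satisfies
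$$|u(0,t)|\le \frac{\mathcal A}{2}+\frac{\pi t}{2}+\frac{t}{t-t_\star}\qquad\text{for }t>t_\star,\quad \mathcal A=\|u_0\|_{L^1(J_1)}.\tag{1.1}$$

### 1.2 Main results

Our first result sharpens (1.1). Put $\Lambda(\theta)=-\int_0^\theta\log\sin x\,\mathrm dx$.

**Theorem 1.1 (Sharp interior area-to-height estimate).** *Let $u$ be a GCSF on $J_1\times(0,T)$, continuous on $J_1\times[0,T)$, whose initial datum satisfies*
$$\int_{x_1}^{x_2}u_0\,\mathrm dx\le\mathcal A\qquad\text{for all }-1<x_1\le x_2<1.\tag{1.2}$$
*Let $t_\star=\mathcal A/\pi<t<T$. Then*
$$u(0,t)\le\lambda t-\lambda^{-1}\log\sin\theta\tag{1.3}$$
*whenever*
$$0<\theta\le\frac\pi2,\qquad\lambda\ge\pi-\theta,\qquad\theta t+\frac{\Lambda(\theta)}{\lambda^2}\le\frac\pi2(t-t_\star).\tag{1.4}$$
*In particular,*
$$u(0,t)\le\frac{\mathcal A}2+\frac{\pi t}2+\min\{1,\sqrt t\}\Big(1+2\log\frac{2t}{t-t_\star}\Big).\tag{1.5}$$
*For $\mathcal A>0$, the supremum $H(\mathcal A,t)$ of $u(0,t)$ over all such flows satisfies*
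$$H(\mathcal A,t)=(2+o(1))\sqrt{t_\star\log\frac1{t-t_\star}}\qquad\text{as }t\searrow t_\star.\tag{1.6}$$

Condition (1.2) places no restriction on the negative part of $u_0$, and it allows $\|u_0\|_{L^1}=\infty$. Proposition 2.2 shows that concentrated initial masses are extremal at every time. For non-negative entire flows, the upper bound in (1.6) is [ST1, Corollary 1.6].

Our second result is the general principle. A properly embedded curve has *reach at least $r$* if, at each of its points, both open tangent discs of radius $r$ miss the curve. This bounds the curvature by $1/r$ and keeps different sheets apart.

**Theorem 1.2 (Delayed regularity).** *Given $\mathcal A,r,\delta,\bar t>0$, there is $c>0$ with the following property. Let $\gamma^-,\gamma^+$ be CSFs on $[0,T)$, both of loops or both of lines. Suppose that for $t>0$ they are disjoint and the region between them has constant area at most $\mathcal A$. If $\gamma^-(0)$ has reach at least $r$, then $\gamma^+(t)$ has reach at least $c$ whenever*
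$$\frac{\mathcal A}{\pi}+\delta\le t\le\min\{\bar t,\,T-\delta\}.$$

Nothing is assumed about the length, curvature, winding or ends of $\gamma^+$. Bounds on all derivatives of curvature follow from the usual interior estimates. The time $\mathcal A/\pi$ is optimal by [ST1, Theorem 1.1]; we do not optimise $c$. The informal statements of the principle in [ST1, S] refer to the regularity of $\gamma^-$ at time $t$ itself. Remark 6.2 shows that this is insufficient, and that one must look back by $\mathcal A/\pi$, as Theorem 1.2 does.

The proof rests on a quantity that measures the area held in thin protrusions and decreases at a rate arbitrarily close to $\pi$. Its closest antecedents are the isoperimetric estimates of Hamilton [Ha] and Andrews & Bryan [AB1]. We also use the distance comparison method of Huisken [Hu] and Andrews & Bryan [AB2].

As an application of Theorem 1.1, we complete the partial correspondence of [CK] and [S, §6]. Following [S], call an entire GCSF $u$ *dominated* if $|u|\le U$ for some GCSF $U$.

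**Theorem 1.3 (Full correspondence).** *Let $0<T\le\infty$. Every GCSF on $\mathbb R\times(0,T)$ has a distributional limit as $t\searrow0$. Taking this limit is a bijection from the set of such flows onto $\{f':f\in C^0(\mathbb R)\}$.*

*In particular, the flow from an $L^1_{\rm loc}$ function or a non-atomic Radon measure is unique, and there are entire GCSFs which are not dominated.*

The last sentence answers questions raised in [S, §§5–6]. The idea of proving uniqueness through the integrated equation is due to Barles, Biton & Ley [BBL], and continuous viscosity solutions of that equation are known to exist uniquely (see [CP]). Our contribution here is smoothness for every continuous $f$.

Theorem 1.1 is proved in §§2–3, Theorem 1.2 in §§4–6, and Theorem 1.3 in §7. Appendix A states the results that we quote.

## 2 A comparison principle for areas

In this section we reduce height estimates to the case of concentrated data.

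A *potential* of a GCSF $u$ is a function $w$ with $w_x=u$ and $w_t=\arctan u_x$. It exists, is unique up to a constant, and satisfies $|w_t|<\pi/2$. The difference $v$ of the potentials of two flows solves
$$v_t=\beta v_{xx},\qquad 0<\beta\le1.\tag{2.1}$$
Say that a function $g$ *rises through* $c$ if $g(x)<c<g(y)$ for some $x<y$. The next lemma is a lap-number argument in the style of Matano [M].

**Lemma 2.1.** *Let $v$ be continuous on $[x_1,x_2]\times[0,t]$ and solve (2.1) on $(x_1,x_2)\times(0,t]$. Suppose that $v(x_1,\cdot)$ is non-decreasing and $v(x_2,\cdot)$ is non-increasing. If $x_1<x_0<x_2$ and $v(\cdot,0)$ does not rise through $c=v(x_0,t)$, then $v_x(x_0,t)\le0$.*

*Proof.* Otherwise there are interior points $x<y$ with $v(x,t)<c<v(y,t)$. By the maximum principle, $(x,t)$ is joined within $\{v<c\}$ to a point $Q$ of the parabolic boundary. Likewise $(y,t)$ is joined within $\{v>c\}$ to such a point $Q'$.

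The two paths are disjoint, so $Q$ precedes $Q'$ when the parabolic boundary is traversed from $(x_1,t)$ to $(x_2,t)$. In this order $v$ is non-increasing along each vertical side. Hence $Q$ is not on the right side and $Q'$ is not on the left. Sliding both points down to time zero preserves $v(Q)<c<v(Q')$, a contradiction. ∎

We compare with the *local GCSFs* of [S], recalled in (A1). For $0<\omega<1$, let $b(x)=\mathcal A'\omega^{-1}(1-|x|/\omega)_+$ be the hat function of area $\mathcal A'$. Let $U^z$ be the local GCSF starting from $b(\cdot-z)|_{J_1}$.

**Proposition 2.2 (Point masses are extremal).** *Let $u$ be as in Theorem 1.1, but defined on a neighbourhood of $\overline{J_1}$, and let $\mathcal A'>\mathcal A$. If $\omega$ is small enough, then for each $(x_0,t)\in J_1\times(0,T)$ there is $z\in[-2,2]$ with $u(x_0,t)\le U^z(x_0,t)$.*

*Proof.* Let $w$ be a potential of $u$, and extend $w_0=w(\cdot,0)$ from $\overline{J_1}$ to $\mathbb R$ by constants. Put $B(x)=\int_{-\infty}^xb$. Let $P^z$ be the potential of $U^z$ with initial value $B(\cdot-z)$, and set
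$$v^z=w-P^z,\qquad \eta=\tfrac14(\mathcal A'-\mathcal A),\qquad c(z)=\min_{x\le z}w_0(x)-2\eta .$$
By (A1), $v^z$ has the boundary monotonicity required in Lemma 2.1. At time zero there are three regions.

- Where $B(x-z)\le\eta$, we have $x\le z$, so $v^z\ge c(z)+\eta$.
- Where $B(x-z)\ge\mathcal A'-\eta$, we have $x\ge z$, so (1.2) gives $v^z\le c(z)-\eta$.
- In between, $b(x-z)\ge\sqrt{2\mathcal A'\eta}/\omega>\sup_{J_1}|u_0|$ for small $\omega$, so $v^z$ is decreasing.

Thus $v^z(\cdot,0)$ does not rise through $c(z)$. Moreover, $v^{-2}(\cdot,0)$ rises through no level $c\ge c(-2)$, and $v^{2}(\cdot,0)$ through no level $c\le c(2)$.

The difference $P^z-P^{z'}$ is constant in time at $x=\pm1$. By the maximum principle, $z\mapsto v^z(x_0,t)-c(z)$ is therefore continuous. This function is non-negative at $-2$, or non-positive at $2$, or vanishes in between. In each case Lemma 2.1 applies to the corresponding $v^z$. ∎

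## 3 The sharp interior area-to-height estimate

In this section we prove Theorem 1.1. We first treat local GCSFs.

**Claim 1.** *If $U$ is a local GCSF with $\int_{J_1}U_0\le\mathcal A$, then (1.4) implies (1.3) for $U$.*

*Proof.* Since $U_0\ge0$, we can normalise the potential $P$ so that $|P(\cdot,0)|\le\mathcal A/2$. Replacing $P(x,\cdot)$ by $-P(-x,\cdot)$ if necessary, assume $P(0,t)\ge0$. On the interval $0\le\lambda x+\theta\le\pi$, which lies in $\overline{J_1}$, define
$$R(x,s)=\Big(\lambda x+\theta-\frac\pi2\Big)s+\frac{\Lambda(\lambda x+\theta)}{\lambda^2}.$$
This is a potential of the Grim Reaper $\lambda s-\lambda^{-1}\log\sin(\lambda x+\theta)$. Its time derivative is $-\pi/2$ at the left endpoint and $\pi/2$ at the right.

The function $v=P-R-\mathcal A/2$ is initially non-positive, while (1.4) gives $v(0,t)\ge0$. Lemma 2.1 yields $v_x(0,t)\le0$, which is (1.3). ∎

*Proof of (1.3).* For $\rho<1$, the flow $\rho^{-1}u(\rho x,\rho^2s)$ is defined near $\overline{J_1}$ and satisfies (1.2) with $\rho^{-2}\mathcal A$. Condition (1.4) continues to hold with time $\rho^{-2}t$ and area
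$$\mathcal A'=\rho^{-2}\mathcal A+2(\rho^{-2}-1)\Lambda(\theta)/\lambda^2>\rho^{-2}\mathcal A .$$
Apply Proposition 2.2 and Claim 1, and let $\rho\nearrow1$. ∎

*Proof of (1.5).* Take $\lambda=\max\{\pi-\theta,t^{-1/2}\}$. By continuity, some $\theta\in(0,\pi/2)$ gives equality in the last part of (1.4). Since $\Lambda(\theta)\le\frac\pi2\log2\le\lambda$, either value of $\lambda$ satisfies
$$\lambda t\le\frac{\mathcal A}2+\frac{\pi t}2+\frac1\lambda,\qquad \frac1\lambda\le\min\{1,\sqrt t\}.$$
Put $y=2\theta/\pi\le\sin\theta$. Then $\Lambda(\theta)\le\theta(1-\log y)$, and $t\lambda^2\ge1$ gives
$$1-\frac{t_\star}t\le y(2-\log y)\le2\sqrt y .$$
Hence $-\log\sin\theta\le2\log\frac{2t}{t-t_\star}$, and (1.3) gives (1.5). ∎

*Proof of (1.6).* Let $\tau=t-t_\star$ be small. The choices $\theta=\tau/\log(1/\tau)$ and $\lambda^2=t^{-1}\log(1/\tau)$ satisfy (1.4), and (1.3) gives the upper bound.

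For the lower bound, take the flows $y^n$ and the profile $W$ from (A2). Since $|\arctan|<\pi/2$, the mean of $y^n$ over $(0,\tau)$ falls by at most $\pi$ between times $t_\star$ and $t_\star+\tau$. Every horizontal translate of $y^n$ satisfies (1.2). So Fatou's lemma gives
$$H(\mathcal A,t)\ge\sqrt{t_\star}\,W(\tau/\sqrt{t_\star})-\pi .$$

The profile equation is $2W''=(1+W'^2)h$, where $h=W-xW'>0$. Thus $W$ is convex, $W'\to0$ at infinity, and
$$h'=-\tfrac x2(1+W'^2)h,\qquad (W/x)'=-h/x^2 .$$
It follows that $\log W(x)\sim-x^2/4$ as $x\to\infty$. Since $W=W^{-1}$, we get $W(x)\sim2\sqrt{\log(1/x)}$ as $x\searrow0$. ∎

## 4 A chord–area quantity

In this section we prove the two maximum principles behind Theorem 1.2.

Let $\gamma$ be a CSF of loops, considered on $[t_0,t_1]$ with $t_0>0$. Let $E(t)$ be one of its *sides*, meaning a component of the complement, possibly the unbounded one. Orient $\gamma$ so that $E$ lies on its left. Write $\mathbf t$ for the unit tangent, and let $\mathbf n$ point into $E$.

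### 4.1 Caps

A *chord* is an open segment in $E$ with endpoints on $\gamma$. It divides $E$ into two *pieces*. The bounded domain enclosed by a chord and one of its two arcs is a piece, unless it contains the whole interior of $\gamma$.

Let $E'(t)\subset E(t)$ be either $E(t)$ itself or a side of another flow of loops. We work under the following hypothesis, with constants $k,d_0>0$.

> **(H)** At each time $|E'|>3kd_0^2$, and every chord of length $d\le d_0$ has a bounded piece $S$ with $|S\cap E'|\le kd^2$.

This piece is unique, and we call it the *cap* of the chord. Only chords of length at most $d_0$ have caps. A cap is bounded by its chord and an oriented arc $[p,q]$. Write $a$ for its area, $d$ for its chord length and $\alpha_p,\alpha_q\in[0,\pi]$ for its interior angles. By Gauss–Bonnet,
$$\Theta:=\int_p^q\kappa\,\mathrm ds=\alpha_p+\alpha_q .$$
The cap is *transverse* if both angles lie in $(0,\pi)$. If also $d<d_0$, then all nearby triples $(p,q,t)$ determine caps.

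Let $\partial_p,\partial_q$ be arclength derivatives, and set
$$V=X(q)-X(p),\qquad D=\partial_q-\partial_p,\qquad\mathcal L=\partial_t-D^2.$$
Differentiating $a=\frac12\int_p^qX\times\mathbf t\,\mathrm ds+\frac12X(q)\times X(p)$ gives $\partial_pa=\frac12V\times\mathbf t_p$ and $\partial_qa=\frac12V\times\mathbf t_q$. So moving an endpoint with angle $\alpha$ at unit speed, in the direction that lengthens the arc, changes $a$ and $d$ at the rates
$$\tfrac d2\sin\alpha\qquad\text{and}\qquad\cos\alpha.\tag{4.1}$$
With $Y=\frac12V\times(\kappa_p\mathbf n_p+\kappa_q\mathbf n_q)$, we also have
$$\partial_ta=-\Theta+Y,\qquad D^2a=\sin\Theta+Y,\qquad DV=\mathbf t_p+\mathbf t_q,\qquad \mathcal LV=0.$$
Therefore
$$\mathcal La=-\Theta-\sin\Theta,\qquad\mathcal L(d^2)=-4(1+\cos\Theta).\tag{4.2}$$
If $\alpha_p=\alpha_q=\alpha$, then $DV$ is parallel to $V$, so
$$Dd=2\cos\alpha,\qquad\mathcal Ld=0.\tag{4.3}$$

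A limit of chords may touch the curve and split, so we maximise over families. A *family* is a finite, possibly empty, set of pairwise disjoint caps. Its chords are then pairwise disjoint too.

**Lemma 4.1.** *Assume (H). Let $F(d,t)$ be continuous, and convex and $C^1$ in $d$, with $F(0,t)=0$ and $F\ge\eta d^2$ for some $\eta>0$. Define*
$$M(t)=\sup_{\text{families}}\ \sum_i\big(a_i-F(d_i,t)\big).$$
*Then:*

1. *$M$ is attained and is upper semicontinuous.*
2. *The set of times at which some cap has $a\ge F(d,t)$ is closed.*
3. *Every cap of a maximising family is transverse.*

*Proof.* We begin with two observations.

Let $\sigma$ be a segment of length at most $d_0$ with ends on $\gamma$. Let $S$ be a union of components of $E\setminus\sigma$ with $|S\cap E'|\le2kd_0^2$. By (A3), $\sigma\cap E$ consists of finitely many chords, with caps $S_j$. By (H), some point $o\in E'\setminus\sigma$ lies outside $S$ and every $S_j$. These chords separate each point of $S$ from $o$. Since $E$ is simply connected (after adding $\infty$ if it is unbounded), a single chord does so. Using also the convexity of $F$, we obtain
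$$S\subset\bigcup_jS_j,\qquad\sum_jF(d_j,t)\le F(|\sigma|,t).\tag{4.4}$$

Next, the caps of two disjoint chords are nested or disjoint, because by (H) they cannot cover $E$. So any finite set of caps with disjoint chords contains a family with the same union.

*Parts 1 and 2.* By smoothness and embeddedness, very short chords have caps of area $O(d^3)$, uniformly in time. Caps with $a\ge F$ therefore have $d$ and $a$ bounded below, and a family contains boundedly many of them.

Consider families of such caps at times $t_n\to t$. Pass to a subsequence along which their number is constant and their endpoints converge. The indicator of a cap is the winding number of its boundary. Hence the indicators converge almost everywhere, to those of essentially disjoint sets of the kind in (4.4), one for each limiting segment.

The chords contained in the limiting segments are pairwise disjoint or equal, since a transverse crossing would persist for large $n$. The two observations now give a family at time $t$ whose total area is at least the limiting total area, and whose sum $\sum F$ is at most the limiting sum. This proves both parts.

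*Part 3.* Suppose a member has $\alpha_p\in\{0,\pi\}$. Move $p$ a distance $h$ along $\gamma$, in the direction pointing towards $X(q)$. The new segment $\sigma$ has length $d-h+O(h^2)$.

The winding number of the loop formed by arc and segment changes only within the convex hull of the old chord and the short arc traversed. This hull has area $O(h^2)$. So (4.4) applies to the set of points in $E\setminus\sigma$ with non-zero new winding number, and that set has area at least $a-O(h^2)$.

Distinct chords with a common endpoint have distinct directions, so $\sigma$ misses the other chords when $h$ is small. The two observations therefore give a family whose sum is larger by at least $F_d(d,t)h-o(h)>0$, a contradiction. ∎

### 4.2 Decay at rate almost π

**Proposition 4.2.** *Assume (H), and suppose that $|E\setminus E'|\le\mathcal A$ throughout. Let $K\ge1+k+\mathcal A/d_0^2$ and $\alpha_0=\arctan4K$. At all times $t\ge t_0+\mathcal A/(2\alpha_0)$, every cap satisfies $a\le Kd^2$.*

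*Proof.* Take $F=Kd^2$ in Lemma 4.1. Since $a\le|S\setminus E'|+kd^2$, we have $M\le\mathcal A$. For the same reason, caps with $Z:=a-Kd^2>0$ have $d<d_0$.

Suppose that $M(t)>0$ for some $t>t_0$. Choose a maximising family with all $Z_i>0$. We will show that, with the endpoints held fixed in $\Sigma$,
$$\partial_t\sum_iZ_i\le-2\alpha_0.\tag{4.5}$$

*The angles.* Shortening an arc slightly at one end shrinks its cap, and so produces another family. By (4.1), every angle is at least $\alpha_0$. At an endpoint belonging to only one cap we may vary in both directions, so the angle equals $\alpha_0$. At an endpoint shared by two caps, the two angles sum to at most $\pi$. Thus all angles lie in $[\alpha_0,\pi-\alpha_0]$.

*The evolution.* By (4.2), $\mathcal LZ=g(\Theta)$, where
$$g(\Theta)=-\Theta-\sin\Theta+(1+\cos\Theta)\tan\alpha_0,\qquad g'(\Theta)=-\frac{2\cos\frac\Theta2\,\cos(\frac\Theta2-\alpha_0)}{\cos\alpha_0}.$$
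Since $\alpha_0>\pi/3$, the function $g$ first decreases and then increases on $[2\alpha_0,2\pi-2\alpha_0]$. Its values at the two ends are
$$-2\alpha_0\qquad\text{and}\qquad-2\pi+2\alpha_0+2\sin(\pi-2\alpha_0)\le-2\alpha_0 .$$
Hence $\mathcal LZ_i\le-2\alpha_0$ for every $i$.

*The second variation.* Shared endpoints link the caps into chains. No chain closes up, since its chords would form a simple polygon with all angles on one side at most $\pi-2\alpha_0<\pi/3$. We can therefore move the caps of each chain alternately by $D$ and $-D$. Shared endpoints remain shared, so this is a two-sided variation through families. Maximality gives $\sum_iD^2Z_i\le0$, which proves (4.5).

Now let $0<\beta<2\alpha_0$. The upper semicontinuous function $s\mapsto M(s)+\beta s$ attains its maximum on $[t_0,t]$, at a time when $M>0$. By (4.5), that time must be $t_0$. Letting $\beta\nearrow2\alpha_0$ gives
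$$0<M(t)\le\mathcal A-2\alpha_0(t-t_0).$$
Thus $M(t)=0$ once $t\ge t_0+\mathcal A/(2\alpha_0)$. ∎

### 4.3 From area to curvature

Say that $E$ *has inner discs of radius $R$* if it contains an open tangent disc of radius $R$ at every point of $\gamma$.

**Proposition 4.3.** *Assume (H) with $E'=E$. Then $E(t)$ has inner discs of radius $c(k,d_0)\min\{t-t_0,1\}$.*

*Proof.* We may assume $t_1-t_0\le1$. For $0<\eta\le1$, set
$$b=\min\Big\{d_0,\frac{4}{d_0(1+(12k+1)^2)}\Big\},\qquad\varrho=b(t-t_0),$$
$$m(d,t)=\eta+\frac{12k\,d}{d+\varrho},\qquad F(d,t)=\frac12\int_0^dx\,m(x,t)\,\mathrm dx .$$
Lemma 4.1 applies to $F$. Moreover, $F>kd^2$ if $t=t_0$ and $d>0$, or if $d=d_0$.

We claim that $a<F$ for all caps. Otherwise there is a first time $t>t_0$ at which some cap has $a\ge F$, and every such cap has $d<d_0$. At this time $M(t)=0$, because a transverse cap with $a>F$ would persist to earlier times. So a cap with $a=F$ is by itself a maximising family, and is transverse. At this cap $\mathcal L(a-F)\ge0$.

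By (4.1), both its angles equal $\alpha=\arctan m$. Using (4.2), (4.3) and $\alpha\ge m/(1+m^2)$, we find
$$\mathcal L(a-F)=-2\alpha-\sin2\alpha-F_t+4F_{dd}\cos^2\alpha\le-F_t-\frac{2(m-d\,m_d)}{1+m^2}.$$
But
$$m-d\,m_d=\eta+\frac{12k\,d^2}{(d+\varrho)^2},\qquad-F_t\le\frac{6kb\,d_0\,d^2}{(d+\varrho)^2}.$$
The choice of $b$ makes $\mathcal L(a-F)$ negative, a contradiction. Letting $\eta\searrow0$ gives
$$a\le2kd^3/\varrho .$$

Let $R$ be the radius of the largest tangent disc in $E$ at a point $x\in\gamma$, and suppose $R<d_0/2$. If this disc touches $\gamma$ elsewhere, the two contact points span a chord. Its cap contains a circular segment of area at least $d^3/(12R)$. Otherwise $\kappa(x)=1/R$, and small caps near $x$ have $a/d^3\to1/(12R)$. In both cases $R\ge\varrho/(24k)$. ∎

From now on, $d(p,q)$ and $\ell(p,q)$ denote the extrinsic and intrinsic distances between any two points of the curve.

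**Corollary 4.4.** *Suppose that on $[t_0,t_1]$ we have $d\ge\mu\min\{\ell,1\}$ and the enclosed area is at least $2\pi\delta$. Then $\gamma(t)$ has reach at least $c(\mu,\delta)\min\{t-t_0,1\}$.*

*Proof.* A chord of length $d<\mu$ and its shorter arc enclose area at most $\ell^2\le d^2/\mu^2$. So both sides satisfy (H), with $E'=E$, $k=\mu^{-2}$ and a small $d_0(\mu,\delta)$. Apply Proposition 4.3 to each side. ∎

## 5 Delayed regularity for loops

In this section we prove Theorem 1.2 for loops. The results of §4 will control the side of $\gamma^+$ that contains $\gamma^-$. A weighted distance comparison will then open any thin necks on the other side.

### 5.1 Distance comparison

Fix $\varepsilon=1/100$. Let $\gamma$ be a loop with sides $E$ and $G$, where $E$ has inner discs of radius $1$. Call $x\in\gamma$ *flat* if $G$ contains an open unit disc at distance at most $\varepsilon$ from $x$.

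**Lemma 5.1.** *The length of $\gamma$ in any disc of radius $R$ is at most $2\pi(R+1)^2$. If $X(p)$ is flat, then $d(p,q)\ge0.9\min\{\ell(p,q),\varepsilon\}$ for all $q$.*

*Proof.* The map $(s,h)\mapsto X(s)+h\mathbf n(s)$ is injective for $0<h<1$, with Jacobian $1-h\kappa\ge1-h$. This gives the length bound.

Let $z$ be the centre of the unit disc near $x=X(p)$, and put $e=(x-z)/|x-z|$. For $y\in\gamma\cap B(x,\varepsilon)$, disjointness of the discs gives $|y+\mathbf n(y)-z|\ge2$. Also $|y-z|\le1+2\varepsilon$. Expanding the square yields $\langle\mathbf n(y),e\rangle\ge0.9$.

So within $B(x,\varepsilon)$, a line in direction $e$ can cross $\gamma$ only from $G$ into $E$, and hence meets it at most once. The arc extending length $\varepsilon$ on either side of $x$ projects to $e^\perp$ with speed at least $0.9$. It therefore contains all of $\gamma\cap B(x,0.9\varepsilon)$, and the inequality follows. ∎

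The next computation is from [Hu, AB2].

**Lemma 5.2.** *At a fixed time of a CSF, suppose that $d-\phi(l)$ has a local minimum at $p\ne q$, where $l$ is the length of the oriented arc $[p,q]$ plus a constant. Then either $\mathbf t_p=\mathbf t_q$ and $\partial_td\ge0$, or $\partial_td\ge4\phi''$.*

*Proof.* The first variation gives $\langle V/d,\mathbf t_p\rangle=\langle V/d,\mathbf t_q\rangle=\phi'$. If the tangents agree, then $\partial_td=(\partial_p+\partial_q)^2d\ge0$. If not, their sum is parallel to $V$, and $\partial_td=D^2d\ge4\phi''$. ∎

**Proposition 5.3 (Reach persists).** *Suppose a flow of loops has initial reach at least $r$ and encloses area at least $2\pi\delta$ on $[0,t_1]$, where $t_1\le\bar t$. Then its reach is at least $c(r,\delta,\bar t)>0$ on $[0,t_1]$.*

*Proof.* Let $L$ be the length, so that $L^2\ge8\pi^2\delta$, and put $\psi=\frac L\pi\sin\frac{\pi\ell}L$. This is increasing in the length of each of the two arcs between the points, so $\partial_t\psi\le0$. Define
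$$\phi=\mu e^{-(9+1/\delta)t}\tanh\psi .$$
Its derivatives in $\ell$ satisfy $0\ge\phi''\ge-(2+\pi^2/L^2)\phi$.

For small $\mu(r)$, a rescaling of Lemma 5.1 gives $d>\phi$ initially, off the diagonal. Near the diagonal this inequality holds at all times, since $d/\ell\to1$. At a first contact, Lemma 5.2 would give $\partial_td\ge4\phi''>\partial_t\phi$, which is impossible. Hence $d\ge c\min\{\ell,1\}$ throughout.

For $t\ge r^2/4$, apply Corollary 4.4. For earlier times the maximum principle gives $\kappa^2\le2/r^2$, which together with the distance bound controls the reach. ∎

### 5.2 Proof of Theorem 1.2 for loops

Call a positive constant *controlled* if it depends only on $\mathcal A,r,\delta,\bar t$. Fix $t_1$ in the stated range. Both loops enclose area at least $2\pi\delta$ on $[0,t_1]$. By Proposition 5.3, $\gamma^-$ has reach at least a controlled $r_1$ on this interval.

Write $\gamma=\gamma^+$. Let $E$ be its side containing $\gamma^-$, and $G$ its other side. Let $E^-\subset E$ be the side of $\gamma^-$ not containing $\gamma$. Then $\Omega=E\setminus\overline{E^-}$ has area at most $\mathcal A$.

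**Claim 2.** *On $[t_1-\delta/4,t_1]$, the side $E$ has inner discs of controlled radius.*

*Proof.* We verify (H) with $E'=E^-$, $k=2$ and $d_0=r_1/4$. First, $|E^-|\ge\pi r_1^2>6d_0^2$.

The set $C=\{x\in E^-:\operatorname{dist}(x,\gamma^-)\ge r_1/2\}$ is a retract of $E^-$ along normals, so it is connected. A chord of length $d\le d_0$ has its endpoints outside $E^-$. It thus penetrates $E^-$ to depth at most $d/2$, and misses $C$. Let $S$ be its piece not containing $C$. This piece is bounded, since $C$ contains a neighbourhood of infinity whenever $E$ does.

From any $x\in S\cap E^-$, the inward normal segment to $C$ must cross the chord. So $x$ lies within $d/2$ of the chord, and
$$|S\cap E^-|\le d^2+\pi d^2/4<2d^2 .$$

Apply Proposition 4.2 with $t_0=\delta/4$, choosing $K$ so large that $\mathcal A/(2\alpha_0)\le\mathcal A/\pi+\delta/4$. Then $a\le Kd^2$ on $[t_1-\delta/2,t_1]$. After reducing $d_0$, this is (H) with $E'=E$ and $k=K$. Proposition 4.3 proves the claim. ∎

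After a controlled parabolic dilation, we may assume on this time interval that $E$ has inner discs of radius $1$ and that $\gamma^-$ has reach at least $2$. We keep the same names for the dilated quantities.

**Claim 3.** *Over any subinterval of length at most $\varepsilon^2/50$, the non-flat points of all the curves $\gamma(t)$ lie in a controlled number of discs of radius $11$.*

*Proof.* We first show that each non-flat $x\in\gamma(t)$ is within distance $5$ of the centre of a disc of radius $\varepsilon/4$ in $\Omega(t)$. Suppose not. Then the inner disc of that radius at $x$ meets $\overline{E^-}$, so some $x^-\in\gamma^-$ lies within $\varepsilon/2$ of $x$.

Let $B(z,2)$ be the tangent disc at $x^-$ outside $E^-$. The disc $B(z,2-\varepsilon/2)$ contains no point of $\gamma$, since the inner disc of radius $\varepsilon/4$ at such a point would lie in $\Omega$. It is not contained in $E$ either, since it would then lie in $\Omega$. So it lies in $G$, and $x$ is flat, a contradiction.

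By avoidance, each of these discs in $\Omega$ leaves a concentric disc of radius $\varepsilon/8$ in $\Omega$ at the end of the subinterval. An $11$-separated set of non-flat points thus has at most $64\mathcal A/(\pi\varepsilon^2)$ elements. ∎

It follows that $G(t)$ contains a disc of controlled radius at each time of the interval. This is clear if $\gamma(t)$ has a flat point. Otherwise Claim 3 and Lemma 5.1 bound its length by a controlled $L'$. Its $\nu$-neighbourhood then has area at most $2\nu L'+\pi\nu^2$, which is less than $2\pi\delta\le|G|$ for a controlled $\nu$.

After one more controlled dilation, we may assume that $G(t)$ contains a disc of radius $2$. Flatness and Claim 3 now refer to this final scale.

**Claim 4.** *There are controlled $\tau,\mu>0$ such that $d\ge\mu\min\{\ell,1\}$ on $[t_1-\tau/2,t_1]$.*

*Proof.* Let $I=[t_1-\tau,t_1]$, where $\tau\le\min\{\delta/4,\varepsilon^2/50\}$. Let $\mathcal N\subset\mathbb R^2$ be the set of non-flat points of all the curves $\gamma(t)$, $t\in I$. By Claim 3 and Lemma 5.1, the length of $\gamma(t)$ in the $3$-neighbourhood of $\mathcal N$ is at most a controlled $L\ge1$, independent of $\tau$. We require in addition that $\tau\le1/L$.

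Choose a smooth, time-independent cut-off $\xi:\mathbb R^2\to[0,1]$ supported in this neighbourhood, with $|\nabla\xi|\le1$ and with $\xi=1$ within distance $1$ of $\mathcal N$.

Call $(p,q,t)$ *thin* if $t\in I$ and
$$0<d\le\tfrac12\min\{\ell,\varepsilon/4\}.\tag{5.1}$$
It suffices to prove the claim for thin triples. They form a compact set, and by Lemma 5.1 both points of a thin triple are non-flat.

*Choosing an arc.* At time $t_1-\tau$, enlarge a disc of radius $2$ in $G$ until it touches $\gamma$, at $x_0$ say. Apply avoidance to this disc and to the inner disc at $x_0$. For every $t\in I$, it follows that $\gamma(t)$ meets $B(x_0,3\tau)$ and that all its points in $B(x_0,\varepsilon/2)$ are flat.

By Lemma 5.1, any two points of $\gamma(t)\cap B(x_0,3\tau)$ are joined by an arc of length at most $7\tau$, and this arc consists of flat points. So for a thin triple, exactly one of the two arcs between $p$ and $q$ avoids $B(x_0,3\tau)$. Integrating over that arc, define
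$$l(p,q,t)=\int\xi^2\,\mathrm ds .$$
This is smooth near each thin triple. It satisfies $\min\{\ell,1\}\le l\le L$, and $l=\ell$ when $\ell<\varepsilon/4$. Moreover,
$$\partial_tl=\int\big(2\xi\kappa\langle\nabla\xi,\mathbf n\rangle-\xi^2\kappa^2\big)\,\mathrm ds\le\int|\nabla\xi|^2\,\mathrm ds\le Ll.\tag{5.2}$$
For the last inequality, note that if $l<1$ then $\xi=1$ on the whole arc.

*The barrier.* With $h=t-t_1+\tau$, set
$$\phi(l,t)=\frac{\varepsilon}{10}\,e^{-2L^2/h}\sinh\frac{Ll}{h}.$$
For $0<l\le L$, this tends to zero uniformly as $h\searrow0$. Since $h\le1/L$, it also satisfies
$$0<\phi_l\le\frac{\varepsilon}{10L},\qquad\phi_t+Ll\,\phi_l\le\frac{2L^2}{h^2}\phi<4\phi_{ll}.\tag{5.3}$$
In particular, $\phi(l,t)<\frac12\min\{\ell,\varepsilon/4\}$ on thin triples.

Suppose that $d=\phi(l,t)$ at some thin triple, and take the first such time. The inequality (5.1) is then strict, so $d-\phi$ has a local minimum in space and $\partial_t(d-\phi)\le0$. As $\xi=1$ near both points, Lemma 5.2 applies.

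If $\mathbf t_p=\mathbf t_q$, the inner discs at the two points give $2|\langle V/d,\mathbf n_p\rangle|\le d<1$. This is incompatible with $|\langle V/d,\mathbf t_p\rangle|=\phi_l\le\varepsilon$. Hence $\partial_td\ge4\phi_{ll}$. But then (5.2) and (5.3) give $\partial_t(d-\phi)>0$, a contradiction.

So $d>\phi(l,t)$ on thin triples. For $h\ge\tau/2$, the barrier is at least a controlled multiple of $l\ge\min\{\ell,1\}$. ∎

Claim 4 and Corollary 4.4 give a controlled lower bound on the reach of $\gamma(t_1)$. This proves Theorem 1.2 for loops. ∎

## 6 Delayed regularity for lines

In this section we deduce the non-compact case by approximation. We have no uniqueness theorem for $\gamma^+$, so we identify the limit by its area.

**Lemma 6.1.** *Let $X_0:\mathbb R\to\mathbb R^2$ be a smooth proper embedding, and let $\Gamma_n$ be loops of reach at least $r'>0$ containing $X_0([-n,n])$. A subsequence of their flows, restricted to these arcs, converges smoothly locally on $\mathbb R\times[0,\bar t]$. The limit is a CSF starting from $X_0$, with reach at least $c(r',\bar t)$.*

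*Proof.* The enclosed areas tend to infinity, so Proposition 5.3 gives a uniform bound on the reach. Interior derivative estimates give a convergent subsequence. The tangent discs and the distance bound of Lemma 5.1 pass to the limit. The limit is proper in space-time because its speed is bounded. ∎

*Proof of Theorem 1.2 for lines.* Fix $t_1$, and define $E$, $E^-$ and $\Omega$ as in §5.2.

*Closing up $\gamma^-$.* Take the collar of width $r/2$ in $E^-(0)$ along a long arc of $\gamma^-(0)$. Close its two ends with half-discs and smooth the junctions. As the arcs exhaust $\gamma^-(0)$, this gives loops $\Gamma_n\subset\overline{E^-(0)}$ whose reach is at least a fixed multiple of $r$.

By (A4) and continuation in time, the flow obtained from them in Lemma 6.1 is $\gamma^-$. So $\gamma^-$ has controlled reach on $[0,t_1]$. We now restart at time $\delta/2$, adjusting $r$, $\delta$, $t_1$ and $\Gamma_n$ accordingly. The initial curves are then disjoint, and all derivatives of the curvature of $\gamma^-(0)$ are bounded.

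*Approximating $\gamma^+$.* The set $\overline{\Omega(0)}$ is a topological strip. By pushing a compact arc of $\gamma^-(0)$ into $\Omega(0)$, we can therefore obtain smooth embedded lines $\gamma_j(0)$ that cut off areas $\mathcal A_j\to|\Omega(0)|$.

For large $n$, make the same modification to $\Gamma_n$, and call the result $\Gamma_{j,n}$. Its reach is bounded below independently of $n$, so Lemma 6.1 gives a flow $\gamma_j$ of bounded curvature.

For $t>0$, the strong maximum principle shows that $\Gamma_{j,n}(t)$ strictly encloses $\Gamma_n(t)$. The area between them is $\mathcal A_j\le\mathcal A$. By the theorem for loops, **$\gamma_j(t_1)$ has reach at least a controlled $c$, independent of $j$.**

By avoidance, $\Gamma_{j,n}(t)\subset E(t)$. Also, $\Gamma_{j,n}(t)$ misses the inner tangent discs of $\Gamma_n(t)$. In the limit, $\gamma_j(t)$ misses a collar of fixed width in $E^-(t)$, so by continuity it never enters $E^-(t)$. The region $\Omega_j(t)$ between $\gamma^-(t)$ and $\gamma_j(t)$ is therefore contained in $\Omega(t)$.

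*No area escapes.* Parametrise $\gamma^-(0)$ by arclength, and arrange that $X_j(p,0)=X^-(p,0)$ for large $|p|$. Translate along any sequence $p\to\pm\infty$. The two flows subconverge to flows of bounded curvature with the same initial curve, and these coincide by (A4). Hence $X_j-X^-\to0$ in $C^1$ as $|p|\to\infty$, uniformly on $[0,t_1]$.

Join the two arcs with parameters in $[-P,P]$ by segments at their ends. As $P\to\infty$, the signed area of this loop changes at a rate equal, up to sign and an error $o(1)$, to the difference of the total curvatures of the arcs. That difference is initially zero, by Gauss–Bonnet. It is continuous in time and always within $o(1)$ of $2\pi\mathbb Z$, so it is $o(1)$. Letting $P\to\infty$ gives $|\Omega_j(t_1)|=\mathcal A_j$.

*Passing to the limit.* Since $|\Omega(t)|$ is constant, $|\Omega(t_1)\setminus\Omega_j(t_1)|\to0$. For large $j$, any small disc centred on $\gamma^+(t_1)$ thus meets both $\Omega_j(t_1)$ and its complement, and so meets $\gamma_j(t_1)$.

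Every point $x\in\gamma^+(t_1)$ is therefore a limit of points $x_j\in\gamma_j(t_1)$. The tangent discs of radius $c$ at $x_j$ subconverge to two disjoint open discs touching at $x$. These miss $\gamma^+(t_1)$, because each point of that curve is a limit of the same kind. So $\gamma^+(t_1)$ has reach at least $c$. ∎

**Remark 6.2 (Regularity of $\gamma^-$ at time $t$ is insufficient).** Take the flows $y^n$ of area $1$ from (A2), and fix $m>1$. Let $\gamma^-$ and $\gamma^+$ be the graphs of $y^n(x,t)$ and $\sqrt m\,y^n(x/\sqrt m,t/m)$. For $t>0$ they are disjoint and bound area $\mathcal A=m-1$.

At time $t_1=m/\pi>t_\star$, the height of $\gamma^+$ tends to infinity with $n$, while the area beneath it is $m$. So its curvature is unbounded. Yet for each $\eta>0$, the slope of $\gamma^-$ and all its derivatives are uniformly bounded from time $1/\pi+\eta=t_1-t_\star+\eta$ onwards. Hence regularity of $\gamma^-$ over a preceding time interval shorter than $t_\star$ does not control $\gamma^+$.

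## 7 The full correspondence

In this section we prove Theorem 1.3.

*The initial trace.* Let $w$ be a potential of an entire GCSF $u$. Since $|w_t|<\pi/2$, the functions $w(\cdot,t)$ converge uniformly to a continuous $f$ as $t\searrow0$. Hence $u(\cdot,t)\to f'$ in distributions.

*Injectivity.* If two flows have the same trace, normalise their potentials to have the same limit. Their difference $v$ solves (2.1) and satisfies $|v|\le\pi t$. For $\eta>0$, the function $\pm v-\eta(x^2+3t)$ is a strict subsolution. It is non-positive at time zero and near spatial infinity, hence everywhere. Letting $\eta\searrow0$ gives $v=0$.

*Surjectivity.* Given a continuous $f$, choose $f_n\in C_c^\infty(\mathbb R)$ converging locally uniformly to $f$. Let $u^n$ be the flow from $f_n'$ given by (A5).

Fix a bounded interval $J$ and times $0<t_0<t_1$. By uniform continuity, there is $r>0$ such that, for all large $n$ and all $y\in J$, the oscillation of $f_n$ on $[y-r,y+r]$ is at most $t_0$. Apply (1.5) to $\pm r^{-1}u^n(y+rx,r^2t)$, with $\mathcal A=t_0/r^2$. This bounds $|u^n|$ on $J\times[t_0,t_1]$ independently of $n$.

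By (A5), a subsequence converges smoothly locally to a GCSF $u$ on $\mathbb R\times(0,\infty)$. The potentials satisfy $|w^n-f_n|\le\pi t/2$. So $u$ has a potential with $|w-f|\le\pi t/2$, and its trace is $f'$.

*Consequences.* Non-atomic Radon measures, including $L^1_{\rm loc}$ functions, are derivatives of continuous functions, so their flows are unique. By (A6), the trace of a dominated flow is a Radon measure. Hence any continuous $f$ that is not locally of bounded variation yields a flow that is not dominated. ∎

## Appendix A. Results quoted from the literature

Besides the Gage–Hamilton–Grayson theorem, avoidance and standard parabolic estimates, we use the following.

**(A1)** [S, §2]. Each non-negative Lipschitz function $U_0$ on $J_1$ is the initial datum of a GCSF $U$ on $J_1\times(0,\infty)$, called its *local GCSF*, which is continuous down to time zero. Any potential $P$ of $U$ extends continuously to $\overline{J_1}\times[0,\infty)$, with $P(\pm1,t)=P(\pm1,0)\pm\pi t/2$.

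**(A2)** [ST1, Theorems 1.2, 1.9 and 2.1, rescaled]. Given $\mathcal A>0$, there are non-negative entire GCSFs $y^n$ of constant area $\mathcal A$, starting from even hat functions, such that
$$y^n(x,t)\to\sqrt t\,W(|x|/\sqrt t)\qquad\text{for }x\ne0,\ 0<t\le\mathcal A/\pi.$$
Here $W:(0,\infty)\to(0,\infty)$ is the decreasing profile of the self-similar flow out of a right angle, and $W=W^{-1}$. For $t>\mathcal A/\pi$, one has $\arctan|y^n_x|\le\mathcal A/(4t)+\pi/4$.

**(A3)** [A]. At each positive time, a flow of loops meets a given straight line in finitely many points.

**(A4)** [CY, Theorems 1.1 and 1.3]. Two flows of bounded curvature with the same complete initial curve coincide. If the initial curve is properly embedded with positive reach, then any two smooth properly embedded flows from it coincide for a short time, with no curvature assumption on the flows.

**(A5)** [EH; ES, Corollary 5.3]. Every smooth function on $\mathbb R$ is the initial datum of a GCSF on $\mathbb R\times[0,\infty)$. Local height bounds for a GCSF imply interior gradient bounds, and hence interior bounds on all derivatives.

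**(A6)** [S, §6]. A dominated GCSF converges weakly to a non-atomic real-valued Radon measure as $t\searrow0$.
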